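# Pulsating fronts for nonlocal KPP equations without a principal eigenfunction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all speeds of pulsating fronts for KPP equations with nonlocal dispersal in space-time periodic media, without assuming that the linearization has a principal eigenfunction. This answers questions of Coville–Dávila–Martínez, Shen–Zhang and Rawal–Shen–Zhang. A continuous monotone front exists for every speed $c\ge c^*$. However, for $c$ in an explicit resonant interval, every front carries spikes of fixed height arbitrarily far ahead. Fronts in the classical sense exist exactly for the remaining speeds, and this set can be bounded, disconnected or empty. We also give a smooth periodic medium with finite spreading speed and no transition front of any shape.

## 1. Introduction

### 1.1 Setting

We study
$$u_t=\mathcal Ju+u\,g(t,x,u),\qquad \mathcal Ju(t,x)=\int_{\mathbb R^N}J(z)u(t,x+z)\,dz. \tag{1.1}$$
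The usual form $u_t=\mathcal Ju-u+f$ corresponds to $g=f/u-1$. We assume:

- **(H1)** $J\ge0$ is continuous and compactly supported, and $J(0)>0$.
- **(H2)** $g$ is continuous and 1-periodic in $t$ and in each $x_i$. It is strictly decreasing in $u\ge0$ and locally Lipschitz in $u$, uniformly in $(t,x)$. Moreover $g(t,x,K)\le-\int J$ for some $K>0$.

Let $\mathbb T=\mathbb R^{1+N}/\mathbb Z^{1+N}$, and put
$$a=g(\cdot,\cdot,0),\qquad \theta(x)=\int_0^1a(t,x)\,dt,\qquad A=\max\theta,\qquad \Sigma=\{\theta=A\}.$$
Fix a unit vector $\xi$. Let $P$ be the set of positive $\phi\in C(\mathbb T)$ with $\phi_t\in C(\mathbb T)$. For $\mu\in\mathbb R$ define
$$\mathcal J_\mu\phi=\int J(z)e^{-\mu z\cdot\xi}\phi(t,x+z)\,dz,\qquad \mathcal L_\mu\phi=-\phi_t+\mathcal J_\mu\phi+a\phi .$$
The generalized principal eigenvalue is
$$\lambda(\mu)=\inf\{\ell:\ \mathcal L_\mu\phi\le\ell\phi\text{ for some }\phi\in P\}.$$
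It is convex and at least $A$. It has an eigenfunction in $P$ if and only if $\lambda(\mu)>A$ (see §2). We also assume

- **(H3)** $\lambda(0)>0$.

Then (1.1) has a unique positive periodic solution $p$. We set $c^*=\min_{\mu>0}\lambda(\mu)/\mu$.

An *entire solution* is a bounded Borel function $u\ge0$ on $\mathbb R\times\mathbb R^N$ which, for every $x$, is locally absolutely continuous in $t$ and satisfies (1.1). A *profile* of speed $c$ is a Borel function $\psi$ on $\mathbb R\times\mathbb T$, bounded and such that $\psi(s_0+ct-x\cdot\xi,t,x)$ is an entire solution for every $s_0$. Equivalently,
$$\mathcal D\psi=M\psi+\psi\,g(t,x,\psi),\qquad M\psi(s,t,x)=\int J(z)\psi(s-z\cdot\xi,t,x+z)\,dz, \tag{1.2}$$
where $\mathcal D=\partial_t+c\partial_s$ is the derivative along the characteristics $\tau\mapsto(s+c\tau,t+\tau,x)$.

**Definition.** Suppose a profile $\psi$ tends to $p$ uniformly as $s\to+\infty$.

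- It is a *classical front* if $\psi\to0$ uniformly as $s\to-\infty$.
- It is a *weak front* if $M\psi\to0$ uniformly as $s\to-\infty$. This says that the mass in unit balls tends to zero ahead of the front.

Classical fronts are the pulsating fronts, or periodic traveling waves, of [CDM, SZ2, RSZ].

### 1.2 Previous results

The number $c^*$ is the spreading speed whether or not eigenfunctions exist [SZ1, RSZ]. The existence theorems for fronts need additional hypotheses.

- **Coville, Dávila and Martínez** [CDM] treat symmetric $J$ and time-independent $g$. If $\lambda(0)$ has an eigenfunction, classical fronts exist exactly for $c\ge c^*$. They pose as an open problem "whether some type of pulsating front exists" otherwise, and they expect such fronts to be "qualitatively different".
- **Shen and Zhang** [SZ2] obtain classical fronts for $c>c^*$ when eigenfunctions exist for all $\mu\ge0$. They ask whether a general periodic equation in dimension $N\ge3$ has traveling waves.
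- **Rawal, Shen and Zhang** [RSZ] extend this existence theorem to space-time periodic media. They leave open both the case without eigenfunctions and the speed $c=c^*$.
- **Fang and Zhao** [FZ] obtain fronts for $N=1$ by a compactness method when $f$ has Lipschitz constant less than $1=\int J$. This forces $A<0$.

For systems see [BSS, LXZ]. The recent work of Vo and Xin [VX] treats eigenmeasures and spreading speeds when there is no eigenfunction, but not fronts.

### 1.3 New results

Define the set of *resonant speeds* by
$$\mathcal R=\{A/\mu:\ \mu>0,\ \lambda(\mu)=A\}\ \text{ if }A>0,\qquad \mathcal R=\emptyset\ \text{ if }A\le0 .$$
It is a closed subinterval of $[c^*,\infty)$, possibly empty or unbounded.

**Theorem 1.** Assume (H1)–(H3).

(a) A weak front of speed $c$ exists if and only if $c\ge c^*$. For each $c\ge c^*$ there is one, $\psi_c$, which is positive, continuous and nondecreasing in $s$. It is independent of $t$ if $g$ is.

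(b) A classical front of speed $c$ exists if and only if
$$c\in\mathcal C:=[c^*,\infty)\setminus\mathcal R .$$
For these speeds $\psi_c$ is classical.

(c) Let $c\in\mathcal R$. There is $\delta_*>0$ such that, for every weak front $\psi$ of speed $c$ and every $s$, we have $\sup_t\psi(s,t,x)>\delta_*$ for all $x$ in a neighbourhood of $\Sigma$. Moreover
$$\lim_{s\to-\infty}\psi_c(s,t,x)=\begin{cases}0,&x\notin\Sigma,\\ q(t,x),&x\in\Sigma,\end{cases}$$
where $q(\cdot,x)$ is the unique positive periodic solution of $q'=q\,g(t,x,q)$.

This solves the problem of [CDM], confirms their expectation, and settles both existence questions of [RSZ].

**Theorem 2.** (a) If $(A-\theta)^{-2}\notin L^1([0,1]^N)$, then $\mathcal C$ contains an interval $[c^*,c^*+\varepsilon)$. This holds whenever $\theta\in C^2$ and $N\le4$.

(b) The set $\mathcal C$ has one of the five forms
$$[c^*,\infty),\qquad [c^*,c_1),\qquad [c^*,c_1)\cup(c_2,\infty),\qquad (c_2,\infty),\qquad\emptyset .$$
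Each form occurs with smooth $J$ and smooth, time-independent, logistic $g$.

Nonexistence is not limited to pulsating solutions. Consider the following property of an entire solution.

**(N)** For each $\delta>0$ there are $R,\delta'>0$ such that $u(t,x)\ge\delta$ implies $\int_{B_R(x)}u(t,y)\,dy\ge\delta'$.

Uniformly continuous solutions satisfy (N). So do classical fronts and, more generally, transition fronts between $p$ and $0$ in the sense of [BH]. Indeed, in such a front every point where $u\ge\delta$ lies within a bounded distance of a unit ball on which $u\ge\frac12\min p$.

**Theorem 3.** Let $J$ satisfy (H1), with $\int J=1$ and support in the closed unit ball. Let $W(x)\ge0$ be continuous and periodic, with
$$W(0)=0,\qquad \mathcal J(1/W)\le1/e,\qquad W^{-2}\in L^1([0,1]^N).$$
For all sufficiently small $A>0$, the only entire solutions of
$$u_t=\mathcal Ju+u\,(A-W(x)-u) \tag{1.3}$$
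that satisfy (N) are $0$ and $p$.

The hypotheses hold for
$$W=\beta\Big(\sum_i\sin^2\pi x_i\Big)^d \tag{1.4}$$
if $0<4d<N$ and $\beta$ is large. This function is analytic for $d=1$, which is allowed when $N\ge5$. It is $C^1$ for $d=5/8$, which is allowed when $N\ge3$.

So under the $C^1$ hypotheses of [SZ2], their question has a negative answer in every dimension $N\ge3$. For smooth coefficients the answer is positive if $N\le4$ and negative in general if $N\ge5$. We do not study uniqueness or stability.

### 1.4 Method

Our main tool is the lower control system of Wang and Zhang [WZ]. One lowers $a$ so that its time average has a flat maximum, which restores the eigenfunctions. Earlier forms of this flattening appear in [C, SZ1, CDM]. In [WZ] it gives threshold dynamics on bounded domains, and fronts are not studied. Here it supplies both approximate fronts and the test functions for a tail estimate that is uniform in the approximation.

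The abscissa-of-convergence argument in §5 is in the tradition of [DK, CC]. The idea that localized growth can obstruct KPP fronts is due to Nolen, Roquejoffre, Ryzhik and Zlatoš [NRRZ], for local diffusion in non-periodic media. See [LXZZ] for almost periodic media.

Throughout, $C$ and $\gamma$ denote positive constants that may change from line to line. We write $X\asymp Y$ for $\gamma Y\le X\le CY$, and $\langle\cdot\rangle$ for the integral over $\mathbb T$.

## 2. Linear theory

Much of this section is known [RS, RSZ, WZ]. We give proofs because we need uniform bounds.

With $\omega=2\|a\|_\infty$, periodicity gives
$$\Big|\int_{t_1}^{t_2}a(t,x)\,dt-\theta(x)(t_2-t_1)\Big|\le\omega. \tag{2.1}$$
Since $J(0)>0$, high convolution powers of $J$ are positive on any given closed ball. Hence there is $n_0$ such that, for periodic $\phi(x)\ge0$ and locally uniformly in $\mu$,
$$\mathcal J_\mu^{n_0}\phi\ge\gamma\int_{[0,1]^N}\phi . \tag{2.2}$$

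We use three elementary facts.

- If $\phi\in P$ and $\mathcal L_\mu\phi\le\ell\phi$, then $\ell>A$: divide by $\phi$ and average in $t$. So $\lambda\ge A$.
- If $\phi\in P$ and $\mathcal L_\mu\phi\ge\ell\phi$, then $\lambda(\mu)\ge\ell$. To see this, scale any test function in the definition of $\lambda(\mu)$ so that it touches $\phi$ from above, and compare at the contact point.
- The quotient $\mathcal L_\mu\phi/\phi$ is jointly convex in $(\mu,\ln\phi)$. So $\lambda$ is convex.

Taking $\phi=1$ gives $|\lambda(\mu)-\hat J(\mu)|\le\|a\|_\infty$, where $\hat J(\mu)=\mathcal J_\mu1$ grows exponentially as $|\mu|\to\infty$. In particular the minimum defining $c^*$ is attained.

The adjoint operator is
$$\mathcal L^*_\mu\phi=\phi_t+\mathcal J_\mu^*\phi+a\phi,\qquad \mathcal J^*_\mu\phi=\int J(z)e^{-\mu z\cdot\xi}\phi(t,x-z)\,dz.$$

**Lemma 1.** Let $\ell>A$ and $\ell\ge\lambda(\mu)$. There is $\phi\in P$ with
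$$\mathcal L_\mu\phi\le\ell\phi,\qquad\langle\phi\rangle=1,\qquad\phi(t,x)\asymp\frac1{\ell-\theta(x)} .$$
The constants are uniform for bounded $(\mu,\ell)$. If $\ell=\lambda(\mu)$, then $\mathcal L_\mu\phi=\ell\phi$. The same statements hold for $\mathcal L^*_\mu$. Finally, if $\lambda(\mu)=A$ for some $\mu$, then $\Sigma$ has measure zero.

*Proof.* Define
$$R_\ell h(t,x)=\int_0^\infty \exp\Big(\int_{t-\tau}^t(a(t',x)-\ell)\,dt'\Big)h(t-\tau,x)\,d\tau,$$
the periodic solution of $\phi_t=(a-\ell)\phi+h$. The operator $R_\ell\mathcal J_\mu$ is positive on $C(\mathbb T)$, and $R_\ell\mathcal J_\mu1>0$. It is compact, because $\mathcal J_\mu$ gives equicontinuity in $x$ and $R_\ell$ gives equicontinuity in $t$.

By the Krein–Rutman theorem, $R_\ell\mathcal J_\mu\phi=r\phi$ for some $r>0$ and some $\phi\ge0$ with $\langle\phi\rangle=1$. Write $\tilde\phi=\int_0^1\phi\,dt$. By (2.1) and periodicity,
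$$r\,(\ell-\theta(x))\,\phi(t,x)\asymp\mathcal J_\mu\tilde\phi(x). \tag{2.3}$$
Together with (2.2), this shows $\phi\in P$.

We have $\mathcal L_\mu\phi=\ell\phi+(1-1/r)\mathcal J_\mu\phi$. So $r-1$ has the sign of $\lambda(\mu)-\ell$. Thus $r\le1$, with equality if $\ell=\lambda(\mu)$.

Integrating (2.3) gives $r\ge\gamma$. Also (2.3) gives $\tilde\phi\ge\gamma\mathcal J_\mu\tilde\phi$, so $\tilde\phi\ge\gamma$ by (2.2). Hence $\mathcal J_\mu\tilde\phi\asymp1$, and (2.3) gives the bounds on $\phi$.

If $\lambda(\mu)=A$, these bounds show that $\int(\ell-\theta)^{-1}dx$ stays bounded as $\ell\downarrow A$. So $\Sigma$ is null.

The change $(t,x)\mapsto(-t,-x)$ puts $\mathcal L_\mu^*$ in the same form as $\mathcal L_\mu$. It remains to check that its generalized principal eigenvalue $\lambda^*(\mu)$ equals $\lambda(\mu)$. If $\lambda(\mu)=A$, then $\lambda(\mu)\le\lambda^*(\mu)$ trivially. Otherwise the same inequality follows by pairing the eigenfunction with any adjoint test function. The reverse inequality is symmetric. ∎

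**Lower controls.** Following [WZ], for $0\le\varepsilon\le1$ put
$$a_\varepsilon=a-\varepsilon-(\theta-A+\varepsilon)^+,\qquad g_\varepsilon=g+a_\varepsilon-a .$$
These decrease in $\varepsilon$, and $a-2\varepsilon\le a_\varepsilon\le a-\varepsilon$. For $\varepsilon>0$, the time average of $a_\varepsilon$ attains its maximum $A-2\varepsilon$ on a set of positive measure. By Lemma 1, the corresponding eigenvalue satisfies
$$\lambda(\mu)-2\varepsilon\le\lambda_\varepsilon(\mu)\le\lambda(\mu)-\varepsilon,\qquad\lambda_\varepsilon(\mu)>A-2\varepsilon, \tag{2.4}$$
and it has direct and adjoint eigenfunctions in $P$ for every $\mu$.

For $c\ge c^*$, let $\mu_c$ be the smallest positive root of $\lambda(\mu)=c\mu$. Since $\lambda\ge A$, we have $c\mu_c\ge A$, and
$$c\in\mathcal R\iff c\mu_c=A>0. \tag{2.5}$$

## 3. Nonlinear preliminaries

Let $L>0$ be a Lipschitz constant of $g$ in $u\in[0,K]$. Choose $\kappa>0$ such that, for all $\varepsilon\in[0,1]$ and $u\in[0,K]$, we have $\kappa+g_\varepsilon\ge1$ and $u(\kappa+g_\varepsilon)$ is nondecreasing in $u$.

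On Borel functions $\psi:\mathbb R^{2+N}\to[0,K]$, not necessarily periodic, define
$$\mathcal T_\varepsilon\psi(s,t,x)=\int_0^\infty e^{-\kappa\tau}\big[M\psi+\psi\,(\kappa+g_\varepsilon(\cdot,\psi))\big](s-c\tau,t-\tau,x)\,d\tau .$$
Write $\mathcal T=\mathcal T_0$. These operators are monotone and commute with translations in $s$. They satisfy $\mathcal T_\varepsilon K\le K$, and $\mathcal T_\varepsilon(\rho\psi)\ge\rho\mathcal T_\varepsilon\psi$ for $\rho\in[0,1]$. Their fixed points are the solutions of (1.2) with $g_\varepsilon$ in place of $g$.

**Lemma 2.** (i) If $v\ge\mathcal Tv$ and $w\le\mathcal Tw$, and both have positive infimum, then $w\le v$.

(ii) There is exactly one fixed point $p$ of $\mathcal T$ with positive infimum. It is continuous, periodic and independent of $s$. Every entire solution and every profile is at most $p$.

*Proof.* (i) Let $\rho\in(0,1]$ be maximal with $\rho w\le v$. If $\rho<1$, strict monotonicity of $g$ gives
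$$v\ge\mathcal T(\rho w)\ge\rho\mathcal Tw+\gamma\ge\rho w+\gamma,$$
contradicting maximality.

(ii) Take $\varepsilon>0$ with $\lambda_\varepsilon(0)>0$, and let $\phi$ be its eigenfunction. Then $\delta\phi\le\mathcal T(\delta\phi)$ for small $\delta>0$. The iterates of $\delta\phi$ increase to a lower semicontinuous fixed point. The iterates of $K$ decrease to an upper semicontinuous one. By (i) they coincide, and this fixed point is the only one with positive infimum.

For the last claim, enlarge $K$ and $\kappa$ if necessary, and apply (i) with $v=p$ and $w=\max(\psi,p)$. ∎

The lemma also applies to $g_\varepsilon$ whenever $\lambda_\varepsilon(0)>0$.

For a profile $\psi$ and $\mu>0$, write
$$\bar\psi(s)=\langle\psi(s,\cdot)\rangle,\qquad\Theta_\mu(x)=\int_{\mathbb R}\int_0^1e^{-\mu s}\psi\,dt\,ds,\qquad Z(\mu)=\int_{\mathbb R}e^{-\mu s}\bar\psi(s)\,ds .$$
Every profile for $g_\varepsilon$ with values in $[0,K]$ satisfies
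$$\psi(s,t,x)\ge\int_0^1e^{-\kappa\tau}M\psi(s-c\tau,t-\tau,x)\,d\tau .$$
Integrating against $e^{-\mu s}$ gives
$$\Theta_\mu\ge k(\mu)\,\mathcal J_\mu\Theta_\mu,\qquad k(\mu)=\int_0^1e^{-(\kappa+c\mu)\tau}d\tau . \tag{3.1}$$
If $\psi$ is also nondecreasing in $s$, then
$$\psi(s,t,x)\ge\gamma\bar\psi(s-\rho_0),\qquad\gamma\bar\psi(s-\rho_0)\le M\psi(s,t,x)\le C\bar\psi(s+\rho_0), \tag{3.2}$$
with $\gamma,C,\rho_0$ independent of $\psi$ and $\varepsilon$. For the lower bounds, iterate the pointwise inequality above and use (2.2). For the upper bound, average $\psi(s,t,x)\le e^\kappa\psi(s+|c|,t+\tau,x)$ over $\tau\in[0,1]$ and apply $M$.

Along a characteristic, (1.2) is a forced scalar ODE.

**Lemma 3.** Let $m\ge0$ be bounded and measurable, and let $w:\mathbb R\to[0,K]$ solve $w'=m(t)+w\,g_\varepsilon(t,x,w)$. The constants below are independent of $m,w,x,t_0$ and $\varepsilon$.

(i) Suppose $\varepsilon=0$ and $A>0$. There are $\delta_*,C>0$ such that, if $\theta(x)\ge A/2$ and $w(t_0)\le\delta_*$, then
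$$\int_0^\infty e^{\theta(x)\tau}m(t_0-\tau)\,d\tau\le C .$$

(ii) For all $r,\eta>0$ there is $\delta>0$ such that, if $m\le\delta$ on $[t_0-r,t_0]$, then
$$w(t_0)\ge\int_0^r\exp\Big(\int_{t_0-\tau}^{t_0}(a_\varepsilon(t,x)-\eta)\,dt\Big)m(t_0-\tau)\,d\tau .$$

*Proof.* (i) Put $\delta_1=A/(4L)$ and $\delta_*=e^{-\omega}\delta_1/2$. On any interval $[t,t_0]$ where $w\le\delta_1$, we have $w'\ge(a-A/4)w$. By (2.1),
$$w(t)\le\tfrac12\delta_1e^{-A(t_0-t)/4}.$$
By continuity this holds for all $t\le t_0$. Hence $L\int_{-\infty}^{t_0}w\le1$. Since $g\ge a-Lw$, variation of constants gives
$$\delta_*\ge e^{-\omega-1}\int_0^\infty e^{\theta(x)\tau}m(t_0-\tau)\,d\tau.$$

(ii) Let $\underline w$ solve the same ODE with $\underline w(t_0-r)=0$. On $[t_0-r,t_0]$ we have $0\le\underline w\le w$ and $\underline w\le\delta re^{r\|a\|_\infty}$. Choose $\delta$ so that $L\underline w\le\eta$, and apply variation of constants to $\underline w$. ∎

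Part (ii) does not require $w$ to be small. This is what lets us linearize in the presence of spikes.

## 4. The obstruction at resonant speeds

In this section $c\in\mathcal R$ and $\nu=A/c$. Thus $\lambda(\nu)=A$, and $\Sigma$ is null.

**Lemma 4.** Let $\psi:\mathbb R\times\mathbb T\to[0,K]$ be Borel and not a.e. zero. Suppose it satisfies (1.2) for a.e. $x$. Then $Z(\nu)=\infty$.

*Proof.* Suppose $Z(\nu)<\infty$. For $\ell\in(A,A+1]$, Lemma 1 gives $\phi\in P$ with
$$\mathcal L_\nu^*\phi\le\ell\phi,\qquad \gamma\le\phi\le \frac{C}{\ell-\theta}.$$
The function $Y=e^{-\nu s}\psi\phi$ is integrable on $\mathbb R\times\mathbb T$, and so is
$$\mathcal DY=e^{-\nu s}\big[\phi M\psi+\psi\phi_t+(g(t,x,\psi)-A)\psi\phi\big].$$
Integrate the identity
$$Y(s+c,t+1,x)-Y(s,t,x)=\int_0^1\mathcal DY(s+c\tau,t+\tau,x)\,d\tau$$
over $\mathbb R\times\mathbb T$. This shows $\int\mathcal DY=0$. Since $\int e^{-\nu s}\phi M\psi=\int e^{-\nu s}\psi\mathcal J^*_\nu\phi$, we obtain
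$$\int e^{-\nu s}\psi\,(a-g(t,x,\psi))\,\phi=\int e^{-\nu s}\psi\,(\mathcal L^*_\nu\phi-A\phi).$$
Therefore
$$\gamma\int e^{-\nu s}\psi\,(a-g(t,x,\psi))\le C\int e^{-\nu s}\psi\,\frac{\ell-A}{\ell-\theta(x)} .$$
As $\ell\downarrow A$, the right side tends to $0$ by dominated convergence. The left side is positive and independent of $\ell$. This is a contradiction. ∎

**Proof of the first assertion of Theorem 1(c).** Take $\delta_*$ from Lemma 3. Suppose the assertion fails. After translating in $s$, there are points $x_j$ with $\theta(x_j)\to A$ and $\psi(0,t,x_j)\le\delta_*$ for all $t$. Put $\mu_j=\theta(x_j)/c$, so that $\mu_j\to\nu$.

For large $j$, apply Lemma 3(i) on the characteristic through $(0,t_0,x_j)$, and integrate over $t_0\in[0,1]$. This gives
$$\int_{-\infty}^0\int_0^1e^{-\mu_js}M\psi(s,t,x_j)\,dt\,ds\le C .$$
The integral over $s>0$ is also bounded, so $\mathcal J_{\mu_j}\Theta_{\mu_j}(x_j)\le C$. By (3.1) and (2.2), $Z(\mu_j)\le C$. Fatou's lemma gives $Z(\nu)<\infty$, contradicting Lemma 4. ∎

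In particular, no classical front has a speed in $\mathcal R$.

## 5. A uniform tail estimate

**Lemma 5.** Let $\mu\ge0$ satisfy $\lambda(\mu)>c\mu$. There are $\varepsilon_0,\delta,\eta,\rho>0$ and a positive $\chi\in C(\mathbb T)$ with the following property. Let $\psi\le K$ be a profile for $g_\varepsilon$, where $0\le\varepsilon\le\varepsilon_0$, and suppose $M\psi\le\delta$ for $s\le s_0+\rho$. Then $\Phi(s)=e^{-\mu s}\langle\chi\,\psi(s,\cdot)\rangle$ satisfies
$$\int_{s_1}^{s_2}\Phi\ge(1+\eta)\int_{s_1+\rho}^{s_2-\rho}\Phi\qquad\text{whenever }s_1+2\rho\le s_2\le s_0 . \tag{5.1}$$

*Proof.* Choose $\varepsilon_0\le1/3$ so small that $\ell:=\lambda_{3\varepsilon_0}(\mu)>c\mu$, and put $b=a_{3\varepsilon_0}$. Let $\phi$ be the adjoint eigenfunction of this lower control, and set $\chi=\mathcal J^*_\mu\phi$. Then
$$\phi(t,x)=\int_0^\infty \exp\Big(\int_t^{t+\tau}(b(t',x)-\ell)\,dt'\Big)\chi(t+\tau,x)\,d\tau,$$
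and the integral converges uniformly by (2.4).

Replacing $\ell$ by $c\mu$ increases the integrand, and increases the integral over $[0,1]$ by at least a fixed positive amount. So there are $r,\eta>0$ with
$$H(t,x):=\int_0^r\exp\Big(\int_t^{t+\tau}(b(t',x)-c\mu)\,dt'\Big)\chi(t+\tau,x)\,d\tau\ge(1+\eta)\phi(t,x).$$

Let $\rho=|c|r+\max\{|z|:z\in\operatorname{supp}J\}$. Since $a_\varepsilon-\varepsilon_0\ge b$, Lemma 3(ii) provides $\delta$ such that, for $s\le s_0$,
$$\psi(s,t,x)\ge\int_0^r\!\!\int e^{\int_{t-\tau}^tb(t',x)dt'}J(z)\,\psi(s-c\tau-z\cdot\xi,\,t-\tau,\,x+z)\,dz\,d\tau .$$
Multiply by $e^{-\mu s}\chi(t,x)$ and integrate over $[s_1,s_2]\times\mathbb T$. On the right, take the three arguments of $\psi$ as new variables. The new $s$-range contains $[s_1+\rho,s_2-\rho]$, so
$$\int_{s_1}^{s_2}\Phi\ge\int_{s_1+\rho}^{s_2-\rho}e^{-\mu s}\langle\psi(s,\cdot)\,\mathcal J_\mu^*H\rangle\,ds .$$
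Finally, $\mathcal J_\mu^*H\ge(1+\eta)\chi$. ∎

If $\Phi$ is integrable at $-\infty$, let $s_1\to-\infty$ in (5.1). For $s\le s_0$ we get
$$\int_{-\infty}^{s}\Phi\ge(1+\eta)\int_{-\infty}^{s-\rho}\Phi,\qquad\text{and hence}\qquad\int_{-\infty}^{s_0-\rho}\Phi\le\frac1\eta\int_{s_0-\rho}^{s_0}\Phi . \tag{5.2}$$

**No weak front has speed $c<c^*$.** Suppose $\psi$ is one. If $Z(\mu)<\infty$, integrating (3.1) gives $k(\mu)\hat J(\mu)\le1$. This fails for large $\mu$, since $k(\mu)\ge\gamma/(1+\mu)$. Therefore
$$\mu:=\sup\big(\{0\}\cup\{\mu'>0:Z(\mu')<\infty\}\big)$$
is finite. Since $c<c^*$ and $\lambda(0)>0$, Lemma 5 applies at this $\mu$, with $\varepsilon=0$ and $s_0$ sufficiently negative.

Put $I_j=\int_{s_0-j\rho}^{s_0}\Phi$ and $I^*=(1+\eta)I_1/\eta$. By (5.1), $I_{j+1}\ge(1+\eta)(I_j-I_1)$. Equivalently,
$$I_{j+1}-I^*\ge(1+\eta)(I_j-I^*).$$
By the definition of $\mu$, the sequence $I_j$ grows more slowly than every exponential. So $I_j\le I^*$ for all $j$.

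Now (5.2) shows that $\int_{-\infty}^s\Phi$ decays exponentially as $s\to-\infty$. Hence $Z(\mu')<\infty$ for some $\mu'>\mu$, a contradiction. ∎

## 6. Construction of the fronts

Fix $c\ge c^*$. Take $\varepsilon_n\downarrow0$ with $\lambda_{\varepsilon_1}(0)>0$. Write $a_n,\lambda_n,\mathcal T_n,p_n$ for the objects belonging to $g_{\varepsilon_n}$.

**Step 1. Profiles for the lower controls.** This step uses the standard sub- and supersolutions, as in [SZ2, RSZ].

By (2.4), $\lambda_n(\mu_c)<c\mu_c$, even when $c=c^*$. By convexity, the equation $\lambda_n(\mu)=c\mu$ has a unique root $\mu_n\in(0,\mu_c)$. By (2.4) again, $\mu_n\to\mu_c$.

Pick $\mu'\in(\mu_n,\min(2\mu_n,\mu_c))$. Then $\zeta:=c\mu'-\lambda_n(\mu')>0$. With eigenfunctions $\phi,\phi'$ for $\lambda_n(\mu_n)$ and $\lambda_n(\mu')$, put
$$E=e^{\mu_ns}\phi,\qquad E'=e^{\mu's}\phi',\qquad V=E-BE'.$$
Then
$$\mathcal DE=ME+a_nE,\qquad \mathcal DV=MV+a_nV-B\zeta E'.$$
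For large $B$, the set $\{V>0\}$ lies in $\{s<0,\ E\le K\}$, and $L(V^+)^2\le B\zeta E'$ everywhere. Hence
$$(\mathcal D+\kappa)V\le MV^++V^+\big(\kappa+g_{\varepsilon_n}(t,x,V^+)\big).$$
Integrate along characteristics. The boundary terms vanish because $\kappa+c\mu_n>0$ and $\kappa+c\mu'>0$. We obtain $V^+\le\mathcal T_nV^+$. Similarly $\mathcal T_n\min(K,E)\le\min(K,E)$.

The iterates of $\min(K,E)$ therefore decrease to a profile $\psi_n$ with $V^+\le\psi_n\le E$. The inequalities
$$e^{-\mu_ch}\psi_n(s,t,x)\le\psi_n(s-h,t,x)\le\psi_n(s,t,x)\qquad(h\ge0) \tag{6.1}$$
hold because they hold for $\min(K,E)$ and are preserved by $\mathcal T_n$. If $g$ is independent of $t$, replace $\phi$ and $\phi'$ by their time averages. Then $\psi_n$ is independent of $t$.

**Step 2. Normalization.** By (3.2) and Lemma 2, $\psi_n(+\infty,\cdot)=p_n\ge p_1$. Translate in $s$ so that
$$\bar\psi_n(0)=\tfrac12\langle p_1\rangle .$$
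We claim that $\sup_n\bar\psi_n(s)\to0$ as $s\to-\infty$.

Otherwise $\bar\psi_{n_j}(s_j)\ge\gamma$ for some $n_j$ and some $s_j\to-\infty$. By (3.2), the function $v=\liminf_j\psi_{n_j}$ has positive infimum. By Fatou's lemma $v\ge\mathcal T_1v$, so $v\ge p_1$ by Lemma 2. But Fatou's lemma also gives $\langle v(0,\cdot)\rangle\le\frac12\langle p_1\rangle$. This proves the claim.

By (3.2), $M\psi_n\to0$ as $s\to-\infty$, uniformly in $(n,t,x)$.

**Step 3. Uniform decay.** Fix $\mu\in(0,\mu_c)$. For large $n$, Lemma 5 applies to $\psi_n$ with $s_0$ independent of $n$. Also $\mu_n>\mu$ and $\psi_n\le C_ne^{\mu_ns}$, so $\Phi$ is integrable at $-\infty$. By (5.2),
$$\int e^{-\mu s}\bar\psi_n\,ds\le C_\mu .$$
Monotonicity in $s$ and (3.2) give $M\psi_n\le C_\mu e^{\mu s}$.

Now integrate $\mathcal D\psi_n\le M\psi_n+a_n\psi_n$ along a characteristic over a past time interval of length $\tau$. For fixed $n$, the boundary term is $O(e^{(A-2\varepsilon_n-c\mu_n)\tau})$. It tends to zero as $\tau\to\infty$, by (2.4). Using $a_n\le a$ and (2.1), we get for all large $n$
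$$\psi_n(s,t,x)\le\frac{C_\mu e^{\mu s}}{c\mu-\theta(x)}\qquad\text{whenever }\theta(x)<c\mu . \tag{6.2}$$

Define the open set
$$G=\{x:\theta(x)<c\mu\text{ for some }\mu\in(0,\mu_c)\}.$$
Since $A\le c\mu_c$, it contains the complement of $\Sigma$. If $G\ne\mathbb R^N$, then $c\mu\le A\le c\mu_c$ for all $\mu\in(0,\mu_c)$, so $c\ge0$ and $\lambda(\mu_c)=c\mu_c=A$. In view of (2.5), there are three cases:

1. $G=\mathbb R^N$ and $c\notin\mathcal R$.
2. $G=\mathbb R^N\setminus\Sigma$ and $c\in\mathcal R$.
3. $G=\mathbb R^N\setminus\Sigma$ and $c=A=0$.

In each case $G$ has full measure, by Lemma 1.

**Step 4. Convergence over $G$.** By (6.1) and the equation, the $\psi_n$ are uniformly Lipschitz in $(s,t)$. Moreover
$$M\psi_n(s-h\cdot\xi,t,x+h)=\int J(z-h)\psi_n(s-z\cdot\xi,t,x+z)\,dz .$$
So the functions $M\psi_n$ are equicontinuous. Pass to a subsequence along which $M\psi_n\to m$ locally uniformly.

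Let $(s_j,t_j,x_j)\to(s,t,x)$ and $n_j\to\infty$. The functions $\tau\mapsto\psi_{n_j}(s_j+c\tau,t_j+\tau,x_j)$ are uniformly Lipschitz. Every subsequential limit $w:\mathbb R\to[0,K]$ solves
$$w'=m(s+c\tau,t+\tau,x)+w\,g(t+\tau,x,w). \tag{6.3}$$

If $x\in G$, then (6.2) gives $w=o(e^{\theta(x)\tau})$ as $\tau\to-\infty$. At most one solution has this decay. Indeed, two solutions are ordered, and their difference $y\ge0$ satisfies $y'\le ay$. Thus $y(0)\le e^{\omega}e^{-\theta(x)\tau}y(\tau)\to0$ as $\tau\to-\infty$.

So $\lim_j\psi_{n_j}(s_j,t_j,x_j)$ exists and depends only on $(s,t,x)$. Call it $\psi(s,t,x)$. Since the sequences were arbitrary, $\psi$ is continuous over $G$ and $\psi_n\to\psi$ locally uniformly there.

As $G$ has full measure, $m=M\psi$ and $\bar\psi_n\to\bar\psi$. Thus $\psi$ solves (1.2) for $x\in G$. By (3.2), (6.1) and the normalization,
$$m(s,t,x)\ge\gamma\bar\psi(s-\rho_0)>0\qquad\text{for all }(s,t,x). \tag{6.4}$$

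**Step 5. Convergence over $\Sigma$ in cases 2 and 3.** Let $x\in\Sigma$, and let $w:\mathbb R\to[0,K]$ be any solution of (6.3). We first show $\inf w>0$.

In case 2, Lemma 4 and (6.4) give, for every $\tau_0$,
$$\int_0^\infty e^{A\tau}\,m\big(s+c(\tau_0-\tau),\,t+\tau_0-\tau,\,x\big)\,d\tau=\infty .$$
By Lemma 3(i), $w>\delta_*$ everywhere. In case 3, the forcing in (6.3) is bounded below by a positive constant, and $w'\ge m-\kappa w$. So again $\inf w>0$.

Suppose $w_1>w_2$ are two such solutions. Then $y=\ln(w_1/w_2)$ is bounded, and
$$y'\le g(t+\tau,x,w_1)-g(t+\tau,x,w_2)<0 .$$
For $\tau\le0$ we have $y\ge y(0)>0$. By compactness, $y'\le-\gamma$ there. This contradicts boundedness.

So the solution is unique, and the argument of Step 4 applies at every point. Hence $\psi_n$ converges locally uniformly on $\mathbb R\times\mathbb T$ to a continuous profile $\psi_c$. It is nondecreasing in $s$, and it is positive by (3.2).

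**Step 6. The limits.** As $s\to+\infty$, $\psi_c$ increases to a fixed point of $\mathcal T$ with positive infimum. This is $p$, and the convergence is uniform by Dini's theorem.

Let $\psi_-=\lim_{s\to-\infty}\psi_c$. By (6.2), $\psi_-=0$ over $G$. So $\bar\psi_c\to0$, and $M\psi_c\to0$ uniformly by (3.2). Thus $\psi_c$ is a weak front. Passing to the limit in $\psi_c=\mathcal T\psi_c$ shows that each $\psi_-(\cdot,x)$ is a periodic solution of $w'=w\,g(t,x,w)$.

In case 1, $\psi_-\equiv0$. The same holds in case 3, because a positive periodic solution requires $\theta(x)>0$. In both cases $\psi_c$ is classical, by Dini's theorem.

In case 2, $\psi_-\ge\delta_*$ over $\Sigma$. The argument of Step 5 with $m=0$ shows that the positive periodic solution is unique, so $\psi_-=q$ there.

Together with §4 and §5, this proves Theorem 1. ∎

## 7. Proof of Theorem 3

Let $0<A\le1$. Then (H2) holds with $K=2$, and (H3) holds because $\lambda(0)\ge A$. Put $\kappa_0=2+\max W$.

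Suppose $u$ is an entire solution of (1.3), different from $0$ and $p$, which satisfies (N). Write
$$m=\mathcal Ju,\qquad U(x)=\int_{\mathbb R}e^{-At}u(t,x)\,dt,\qquad h(x)=\mathcal JU(x)=\int_{\mathbb R}e^{-At}m(t,x)\,dt .$$
Constants may depend on $u$ and $A$ unless we say otherwise.

**Step 1. The arrival time.** We have $u_t\ge\mathcal Ju-\kappa_0u$. This gives $U\ge h/(\kappa_0+1)$, and hence $h\ge(\kappa_0+1)^{1-n}\mathcal J^nU$ for all $n\ge1$. Consequently
$$h(y)\le H_Rh(x)\qquad\text{for }|x-y|\le R, \tag{7.1}$$
where $H_R>1$ is **independent of $u$ and $A$**.

The same differential inequality gives $u(t+\tau,\cdot)\ge e^{-\kappa_0\tau}\frac{\tau^n}{n!}\mathcal J^nu(t,\cdot)$ for all $n\ge0$ and $\tau\ge0$. Combined with (N), this shows that $h>0$. It also shows that for every $R$ there is $\gamma_R>0$ with
$$u(t,x)\ge\delta_*\ \Longrightarrow\ u\ge\gamma_R\ \text{ on }[t+1,t+2]\times B_R(x). \tag{7.2}$$
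For $k\in\mathbb Z^N\subset\Sigma$, Lemma 3(i) and the bound $m\le2$ give
$$u(t,k)\le\delta_*\ \Longrightarrow\ h(k)\le Ce^{-At}. \tag{7.3}$$

If $u(t,k)>\delta_*$ for all $t$ and $k$, then $\inf u>0$ by (7.2), so $u=p$ by Lemma 2. Hence (7.3) applies somewhere, and $h$ is finite everywhere by (7.1).

Define $T(x)$ by $h(x)=e^{-AT(x)}$. By (7.3), $u(t,k)>\delta_*$ for $t\ge T(k)+C$. By (7.1) and (7.2), there is then $C_1$ such that, for all $x$ and $R$,
$$u\ge\gamma'_R>0\quad\text{on }[T(x)+C_1,\,T(x)+C_1+1]\times B_R(x). \tag{7.4}$$
Finally, $m(t+\tau,x)\ge e^{-\kappa_0\tau}m(t,x)$ implies
$$m(t,x)\le(\kappa_0+1)e^{A(t-T(x))}. \tag{7.5}$$

**Step 2. A strict inequality.** Since $h$ is finite, $U(x)<\infty$ for a.e. $x$. For such $x$, integrate (1.3) against $e^{-At}$ and use (7.4):
$$WU=h-\int e^{-At}u^2\,dt\le(1-\gamma_0)h$$
for some constant $\gamma_0\in(0,1)$. Divide by $W$ and apply $\mathcal J$. This yields
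$$\Gamma(x):=\frac{\mathcal J(h/W)(x)}{h(x)}\ge1+\gamma_0\qquad\text{for all }x .$$

**Step 3. A drift estimate.** For each $x$, define a probability measure on pairs $(y,\sigma)\in\mathbb R^N\times(0,\infty)$ by
$$\mathbb P_x(dy,d\sigma)=\frac{J(y-x)\,h(y)\,e^{-W(y)\sigma}}{\Gamma(x)h(x)}\,dy\,d\sigma .$$
By (7.1),
$$\mathbb E_x\sigma\le C_0:=H_1\sup\mathcal J(W^{-2})<\infty,$$
and $C_0$ is independent of $u$ and $A$. Also
$$\mathbb E_x\frac{h(x)}{h(y)}=\frac{\mathcal J(1/W)(x)}{\Gamma(x)}\le\frac1e .$$
By Jensen's inequality,
$$\mathbb E_x[T(y)-T(x)]\le-1/A . \tag{7.6}$$

**From now on assume $A\le\min(1,1/C_0)$.** Put $\Delta=\sigma+T(y)-T(x)$ and $\rho=A^{-1}\ln H_1$. Then $\mathbb E_x\Delta\le0$, and $\Delta\ge\sigma-\rho$ almost surely. So for $r\ge\rho$,
$$\mathbb E_x[\Delta;\,\sigma\le r]\le0,\qquad\mathbb P_x(\sigma\le r)\ge1-C_0/r . \tag{7.7}$$

**Step 4. Early arrivals.** For $\Lambda\in\mathbb R$ set
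$$h_\Lambda(x)=\int_{-\infty}^{T(x)-\Lambda}e^{-At}m(t,x)\,dt,\qquad I(\Lambda)=\inf_x\frac{h_\Lambda(x)}{h(x)} .$$
The function $I$ is nonincreasing and at most $1$. We check that it is positive.

By iterating (7.6), for each $x$ and $n$ there is $y$ with $|y-x|\le n$ and $T(y)\le T(x)-n$. Take $n\ge\Lambda+C_1+1$. By (7.4) at $y$, we have $m(\cdot,x)\ge\gamma'_{n+2}$ on a unit interval to the left of $T(x)-\Lambda$. Hence $I(\Lambda)\ge\gamma'_{n+2}e^{A\Lambda}>0$.

Choose $r\ge\rho$ large and $\varepsilon>0$ small so that
$$1+\eta:=(1-\varepsilon)(1+\gamma_0)(1-C_0/r)>1 .$$
By (7.5) and Lemma 3(ii), there is $\Lambda_0$ such that
$$u(t,y)\ge(1-\varepsilon)\int_0^re^{(A-W(y))\sigma}m(t-\sigma,y)\,d\sigma\qquad\text{for }t\le T(y)-\Lambda_0+\rho .$$
Insert this into $h_\Lambda(x)=\int J(y-x)\int_{-\infty}^{T(x)-\Lambda}e^{-At}u(t,y)\,dt\,dy$. For $\Lambda\ge\Lambda_0$ we obtain
$$h_\Lambda(x)\ge(1-\varepsilon)\int\!\!\int_0^rJ(y-x)e^{-W(y)\sigma}h_{\Lambda+\Delta}(y)\,d\sigma\,dy .$$
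Therefore
$$I(\Lambda)\ge(1-\varepsilon)(1+\gamma_0)\inf_x\mathbb E_x[I(\Lambda+\Delta);\,\sigma\le r]\qquad(\Lambda\ge\Lambda_0). \tag{7.8}$$

**Step 5. Contradiction.** Take $\Lambda_1>\Lambda_0$, and let
$$\zeta=\inf_{\Lambda_0-\rho\le\Lambda<\Lambda_1}\frac{I(\Lambda)}{\Lambda_1-\Lambda}>0 .$$
Then $I(\Lambda)\ge\zeta(\Lambda_1-\Lambda)$ for all $\Lambda\ge\Lambda_0-\rho$. By (7.7) and (7.8),
$$I(\Lambda)\ge(1+\eta)\,\zeta\,(\Lambda_1-\Lambda)\qquad\text{for }\Lambda_0\le\Lambda<\Lambda_1 .$$
So $\zeta$ equals the infimum over $[\Lambda_0-\rho,\Lambda_0)$ alone. Since $I$ is nonincreasing, $\zeta\ge I(\Lambda_0)/(\Lambda_1-\Lambda_0+\rho)$. Taking $\Lambda=\Lambda_0$ in the last display gives
$$1\ge(1+\eta)\frac{\Lambda_1-\Lambda_0}{\Lambda_1-\Lambda_0+\rho}.$$
This is false for large $\Lambda_1$. ∎

## 8. Proof of Theorem 2

**(a)** Since $\mathcal R$ is closed, it suffices to show $c^*\notin\mathcal R$. Suppose instead that $A>0$ and $c^*=A/\nu$ with $\lambda(\nu)=A$. For small $h>0$, put
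$$\ell=\lambda(\nu+h)\ge A+c^*h,\qquad \ell'=\tfrac12(A+\ell).$$
Take $\phi$ and $\chi$ from Lemma 1, with $\mathcal L_{\nu+h}\phi=\ell\phi$ and $\mathcal L_\nu^*\chi\le\ell'\chi$. The bounds in that lemma imply $\sup_t\int_{[0,1]^N}\phi\,dx\le C$. Hence
$$(\ell-\ell')\langle\phi\chi\rangle\le\langle\chi\,(\mathcal J_{\nu+h}-\mathcal J_\nu)\phi\rangle\le Ch .$$
The left side is at least $\gamma h\int(\ell-\theta)^{-2}dx$. Divide by $h$ and let $h\downarrow0$. Fatou's lemma gives $(A-\theta)^{-2}\in L^1$, contrary to the hypothesis.

If $\theta\in C^2$ and $x_0\in\Sigma$, then $A-\theta\le C|x-x_0|^2$. So the hypothesis holds when $N\le4$.

**(b)** Since $\lambda\ge A$ is convex and tends to infinity as $|\mu|\to\infty$, the set $\{\lambda=A\}$ is empty or a compact interval. Thus $\mathcal R$ is empty, a half-line $[c_1,\infty)$, or an interval $[c_1,c_2]$, with $c_1\ge c^*$. This gives the five forms. It remains to realize them.

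*The form $[c^*,\infty)$* occurs for constant $a>0$, by Lemma 1.

For the other forms, take a smooth symmetric $J$ as in Theorem 3. Use equation (1.3) with $A>0$ and $W$ from (1.4), where $d=1$ and $N\ge3$. Then $1/W$ is locally integrable, and we choose $\beta$ so that $\mathcal J(1/W)\le1/e$.

For $|\mu|\le1$ and $\varepsilon>0$, the function $\phi=1/(\varepsilon+W)$ satisfies $\mathcal J_\mu\phi\le1$. Hence $\mathcal L_\mu\phi\le(A+\varepsilon)\phi$. It follows that
$$\{\lambda=A\}=[\mu_-,\mu_+]\supset[-1,1],\qquad\mathcal R=[A/\mu_+,\infty).$$

*The form $[c^*,c_1)$* occurs for $N=3$, where $c^*<c_1=A/\mu_+$ by part (a).

*The empty set* occurs for $N=5$ and small $A$, by Theorem 3. In this case Theorem 1 gives $c^*=A/\mu_+$. So $\lambda(\mu)\ge A\max(1,\mu/\mu_+)$ for all $\mu$.

Now replace $J(z)$ by $J(z)e^{\alpha z\cdot\xi}$, with $\alpha>-\mu_-$. A rescaling of time restores $\int J=1$ if desired. The new kernel replaces $\lambda(\mu)$ by $\lambda(\mu-\alpha)$, so
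$$\mathcal R=[c_1,c_2]=\Big[\frac A{\mu_++\alpha},\ \frac A{\mu_-+\alpha}\Big].$$

*The form $[c^*,c_1)\cup(c_2,\infty)$* now occurs for $N=3$, again by part (a).

*The form $(c_2,\infty)$* occurs for $N=5$ and small $A$. Indeed, for $\mu>0$,
$$\lambda(\mu-\alpha)\ge A\max\Big(1,\frac{\mu-\alpha}{\mu_+}\Big)\ge\frac{A\mu}{\mu_++\alpha},$$
so $c^*=c_1$. In this example classical fronts exist, but there is no slowest one. ∎
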